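\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Alt-acyclic tournaments and Seidel's triangle]{Alternation acyclic
tournaments and Seidel's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short bijective proof of Hetyei's theorem that the number of
alternation acyclic tournaments on $n$ vertices is the median Genocchi
number $H_{2n-1}$. We sort these tournaments by the smallest vertex at
which no ascent begins, and show that the sizes of the classes obey the
rule generating Seidel's triangle. The proof uses nothing beyond the
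definitions. The same triangle shows that the ascending tournaments are
counted by the Genocchi numbers of the first kind.
\end{abstract}
\maketitle

\section*{Introduction}

Alternation acyclic tournaments were introduced by Hetyei~\cite{Hetyei}
as a generalization of the semiacyclic tournaments of Postnikov and
Stanley~\cite{Postnikov-Stanley}. His main
result~\cite[Theorem~4.4]{Hetyei} is that they are counted by the median
Genocchi numbers. To prove it, he matches the tournaments with the
regions of the homogenized Linial arrangement, counts the regions using
Zaslavsky's formula and the finite field method, and identifies the
resulting sum of Legendre--Stirling numbers by a theorem of Claesson,
Kitaev, Ragnarsson and Tenner~\cite{CKRT}. He notes the lack of a direct
combinatorial argument.

Two further proofs count the same regions. Lazar and
Wachs~\cite{Lazar-Wachs} identify the intersection lattice of the
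arrangement with the bond lattice of a Ferrers graph. They then pass
through forests without broken circuits and through D-permutations to a
known enumeration of surjective staircases. The proof closest to ours is
that of Yuan, Fang, Fu and Li~\cite{YFFL}, which also ends in Seidel's
triangle. They label the regions of the graphical arrangement of Lazar
and Wachs by permutations whose ascents all go from an odd letter to an
even one, using an insertion algorithm, and find the even rows of the
triangle by counting these permutations according to their first letter.
In another direction, B\'enyi and Nagy~\cite{Benyi-Nagy} view the
tournaments as lonesum fillings of a staircase and obtain a new proof of
Hetyei's count of the ascending ones. For the count of all of them they
appeal to~\cite{Hetyei}.

In this paper we find Seidel's triangle in the tournaments themselves
(Theorem~\ref{thm:main}). No arrangement, characteristic polynomial or
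intermediate model for the Genocchi numbers is needed, and the proof
quotes no earlier result. The idea is to record the ascents beginning at
one vertex by an antichain. Seidel's rule then becomes the statement that
an antichain other than $\{k\}$ either omits $k$, or contains $k$ and some
other vertex. In the second case $k$ is a copy of that vertex and can be
deleted. The antichain is related to the pivot column of
Josuat-Verg\`es~\cite{Josuat}, and the recurrence to one of
Postnikov~\cite{Postnikov}, as we explain in Section~\ref{sec:concl}.

Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:antichains} has three short lemmas on antichains, from
which the theorem is deduced in Section~\ref{sec:count}. The geometric
form of the result is recovered in Section~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Seidel's triangle}

Rows $2n-1$ and $2n$ of {\em Seidel's triangle}~\cite{Seidel} have $n$
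entries each. They are determined by $S_{1,1}=1$ and, for
$1\leq k\leq n$, by
\begin{align}
S_{2n-1,k}&=S_{2n-1,k-1}+S_{2n-2,k} &&(n\geq 2),\label{eq:odd}\\
S_{2n,k}&=S_{2n-1,k}+S_{2n-1,k+1}+\cdots+S_{2n-1,n} &&(n\geq 1),
\label{eq:even}
\end{align}
where $S_{2n-1,0}=S_{2n-2,n}=0$. The first ten rows are as follows.
$$
\begin{array}{c|rrrrr|rrrrr}
n&\multicolumn{5}{c|}{S_{2n-1,k}}&\multicolumn{5}{c}{S_{2n,k}}\\
\hline
1& 1& & & & & 1& & & & \\
2& 1& 1& & & & 2& 1& & & \\
3& 2& 3& 3& & & 8& 6& 3& & \\
4& 8& 14& 17& 17& & 56& 48& 34& 17& \\
5& 56& 104& 138& 155& 155& 608& 552& 448& 310& 155
\end{array}
$$
The {\em median Genocchi numbers} are, by their classical definition, the
numbers
$$
H_{2n-1}=S_{2n,1}.
$$
Thus $H_1=1$, $H_3=2$, $H_5=8$ and $H_7=56$, as in~\cite{Hetyei}. Seidel
showed that $S_{2n,n}=|G_{2n}|$, where the {\em Genocchi numbers of the
first kind} are given by $\sum_{n\geq 1}G_nt^n/n!=2t/(e^t+1)$. We use
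this fact only in Corollary~\ref{cor:asc}. For earlier combinatorial
interpretations of the triangle see~\cite{Dumont-Viennot, ES}.

\subsection{Alternation acyclic tournaments}

A {\em tournament} on a finite set $V$ of integers contains exactly one
of the edges $u\to v$ and $v\to u$ for any two distinct $u,v\in V$, and
no loops. An edge $u\to v$ is an {\em ascent} if $u<v$, and a
{\em descent} if $u>v$. A tournament is {\em alternation acyclic}, or
{\em alt-acyclic}, if it has no {\em alternating cycle}, that is, no
directed cycle whose edges are alternately ascents and descents. These
notions depend only on the relative order of the vertices. We write
$[n]=\{1,\ldots,n\}$.

\begin{definition}
A vertex of a tournament is {\em idle} if no ascent begins at it.
\end{definition}

The largest vertex is always idle. Hetyei calls a tournament
{\em ascending} if it has no other idle vertex.

\section{Ascents and antichains}
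\label{sec:antichains}

\begin{definition}
In a tournament, we write $u\prec v$ if there is a vertex $w$, smaller
than both $u$ and $v$, such that $u\to w\to v$. We say that $w$
{\em witnesses} the relation $u\prec v$.
\end{definition}

Note that $u\prec u$ never holds. The relations witnessed by $w$ depend
only on the edges between $w$ and the larger vertices, and an idle vertex
witnesses none. Our first lemma is a variant
of~\cite[Corollary~2.3 and Proposition~2.5]{Hetyei}.

\begin{lemma}
\label{lem:order}
For any tournament the following are equivalent:
\begin{enumerate}
\item it is alt-acyclic;
\item no two vertices satisfy $u\prec v\prec u$;
\item $\prec$ is a strict partial order.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)\Rightarrow(2)$. If $w$ witnesses $u\prec v$ and $w'$ witnesses
$v\prec u$, then these four vertices are distinct, and
$u\to w\to v\to w'\to u$ is an alternating cycle.

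$(2)\Rightarrow(3)$. Let $w$ witness $t\prec u$ and let $w'$ witness
$u\prec v$. If $w\leq w'$, then $w<v$. The edge $v\to w$ would give
$v\prec u$, so $w\to v$, and $w$ witnesses $t\prec v$. If $w'<w$, then
$w'<t$. The edge $w'\to t$ would give $u\prec t$, so $t\to w'$, and $w'$
witnesses $t\prec v$.

$(3)\Rightarrow(1)$. The heads of the successive ascents of an
alternating cycle would satisfy $v_1\prec v_2\prec\cdots\prec v_1$.
\end{proof}

An {\em antichain} of an alt-acyclic tournament is a set of vertices,
possibly empty, no two of which are related by $\prec$. The next lemma
trades the ascents beginning at a given vertex for an antichain.

\begin{lemma}
\label{lem:code}
Let $k\in V$. The alt-acyclic tournaments $T^*$ on $V$ are in bijection
with the pairs $(T,C)$, where $T$ is an alt-acyclic tournament on $V$ in
which $k$ is idle, and $C$ is an antichain of $T$ consisting of vertices
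larger than $k$. The vertex $k$ is idle in $T^*$ if and only if
$C=\emptyset$. Any other vertex is idle in $T^*$ if and only if it is
idle in $T$.
\end{lemma}
\begin{proof}
Let $W$ be the set of vertices larger than $k$. An arbitrary tournament
$T^*$ on $V$ amounts to a pair $(T,U)$, where $U\subseteq W$ is the set
of heads of the ascents beginning at $k$, and $T$ is obtained by
reversing these ascents, making $k$ idle. No other ascent is changed.

The relations of $T^*$ are those of $T$ together with those witnessed by
$k$, namely $v\prec u$ for all $v\in W\setminus U$ and $u\in U$. No two
of the latter are opposite to each other. By Lemma~\ref{lem:order}(2),
$T^*$ is therefore alt-acyclic if and only if $T$ is alt-acyclic and has
no relation $u\prec v$ with $u\in U$ and $v\in W\setminus U$. The last
condition says that $U$ is an upper set of the poset $(W,\prec)$ given by
$T$. Upper sets of a finite poset correspond bijectively to antichains:
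let $C$ be the set of minimal elements of $U$.
\end{proof}

We call $(T,C)$ the {\em code of $T^*$ at $k$}. The last lemma shows that
an idle vertex can be recovered from any larger vertex incomparable with
it.

\begin{lemma}
\label{lem:copy}
Let $T'$ be an alt-acyclic tournament on $V$, let $k\notin V$ be an
integer, and let $C'$ be a nonempty antichain of $T'$ consisting of
vertices larger than $k$. Then $T'$ has exactly one extension to an
alt-acyclic tournament $T$ on $V\cup\{k\}$ in which $k$ is idle and
$C'\cup\{k\}$ is an antichain. A vertex of $V$ is idle in $T$ if and only
if it is idle in $T'$.
\end{lemma}
\begin{proof}
Fix $c\in C'$. Since $k$ is to be idle, only the edges between $k$ and
the vertices $w<k$ remain to be chosen. If exactly one of $w\to k$ and
$w\to c$ held, then $w$ would witness $c\prec k$ or $k\prec c$. So we are
forced to set
$$
w\to k\quad\mbox{if and only if}\quad w\to c\qquad\mbox{for all $w<k$.}
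$$
This proves uniqueness, and also the claim about idle vertices.

In the tournament $T$ so defined, $k$ witnesses nothing, so the relation
$\prec$ on $V$ is that of $T'$. Moreover, $v\prec k$ implies $v\prec c$,
and $k\prec v$ implies $c\prec v$, with the same witness. Hence $k$ is
related to no element of $C'$, and $v\prec k\prec v$ never holds. By
Lemma~\ref{lem:order}(2), $T$ is alt-acyclic.
\end{proof}

\section{Counting by the smallest idle vertex}
\label{sec:count}

Let $a(n,k)$ be the number of alt-acyclic tournaments on $[n]$ whose
smallest idle vertex is $k$, and let $b(n,k)$ be the number of those
whose smallest idle vertex is at least $k$. In particular,
$a(n,0)=b(n-1,n)=0$.

\begin{proposition}
\label{prop:rec}
For $n\geq 2$ and $1\leq k\leq n$ we have
$$
a(n,k)=a(n,k-1)+b(n-1,k).
$$
\end{proposition}
\begin{proof}
If the vertex $1$ is idle, then no edge leaves it, so it lies on no
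cycle. Deleting it gives $a(n,1)=b(n-1,1)$.

Now let $k\geq 2$. Consider the pairs $(T,C)$, where $T$ is an
alt-acyclic tournament on $[n]$ whose two smallest idle vertices are
$k-1$ and $k$, and $C\subseteq\{k,\ldots,n\}$ is an antichain of $T$. We
count three classes of these pairs.
\begin{enumerate}
\item[(a)] {\em There are $a(n,k)$ pairs with $C\neq\emptyset$.} By
Lemma~\ref{lem:code}, they are the codes at $k-1$ of the alt-acyclic
tournaments whose smallest idle vertex is $k$.

\item[(b)] {\em There are $a(n,k-1)$ pairs with $k\notin C$.} By
Lemma~\ref{lem:code}, they are the codes at $k$ of the alt-acyclic
tournaments whose smallest idle vertex is $k-1$.

\item[(c)] {\em There are $b(n-1,k)$ pairs with $\{k\}\subsetneq C$.} By
Lemma~\ref{lem:copy}, deleting $k$ from $T$ and from $C$ maps them
bijectively to the pairs $(T',C')$, where $T'$ is an alt-acyclic
tournament on $[n]\setminus\{k\}$ with smallest idle vertex $k-1$, and
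$C'\subseteq\{k+1,\ldots,n\}$ is a nonempty antichain of $T'$. By
Lemma~\ref{lem:code}, these are the codes at $k-1$ of the alt-acyclic
tournaments on $[n]\setminus\{k\}$ in which none of $1,\ldots,k-1$ is
idle.
\end{enumerate}
The classes (b) and (c) partition the pairs with $C\neq\{k\}$. Replacing
each pair $(T,\emptyset)$ by $(T,\{k\})$ turns their union into the
class (a).
\end{proof}

\begin{theorem}
\label{thm:main}
For $1\leq k\leq n$ we have $a(n,k)=S_{2n-1,k}$ and $b(n,k)=S_{2n,k}$.
In particular, for every $n\geq 1$ there are exactly $H_{2n-1}$
alternation acyclic tournaments on $[n]$.
\end{theorem}
\begin{proof}
We have $a(1,1)=1$. Proposition~\ref{prop:rec} is the
rule~\eqref{eq:odd}, and the evident identity
$b(n,k)=a(n,k)+\cdots+a(n,n)$ is the rule~\eqref{eq:even}. So the two
arrays agree, by induction on the row. The total number of alt-acyclic
tournaments on $[n]$ is $b(n,1)=S_{2n,1}=H_{2n-1}$.
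\end{proof}

The case $k=n$ gives Hetyei's second
enumeration~\cite[Corollary~7.3]{Hetyei}.

\begin{corollary}
\label{cor:asc}
There are $b(n,n)=S_{2n,n}=|G_{2n}|$ ascending alternation acyclic
tournaments on $[n]$.
\end{corollary}

\begin{remark}
To illustrate the proof of Proposition~\ref{prop:rec}, take $n=4$ and
$k=3$. There are seven tournaments $T$, one for each nonempty set of
ascents beginning at $1$. Each has the antichains $\emptyset$, $\{3\}$
and $\{4\}$. The set $\{3,4\}$ is an antichain in the three tournaments
that contain both or neither of the edges $1\to 3$ and $1\to 4$. The
classes (a), (b) and (c) thus have $17$, $14$ and $3$ elements, in
agreement with $S_{7,3}=S_{7,2}+S_{6,3}$.
\end{remark}

\section{Concluding remarks}
\label{sec:concl}

The count of regions, from which the earlier proofs derive the count of
tournaments, now follows from it. The homogenized Linial arrangement
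consists of the hyperplanes $x_i-x_j=y_i$ for $1\leq i<j\leq n$. As
in~\cite[Theorem~4.3]{Hetyei}, associate to a point outside these
hyperplanes the tournament in which, for $i<j$, we have $i\to j$ exactly
when $x_i-y_i>x_j$. Two points give the same tournament if and only if
they lie in the same region. If $w$ witnesses $u\prec v$, then
$x_u>x_w-y_w>x_v$, so the tournament is alt-acyclic by
Lemma~\ref{lem:order}. Conversely, given an alt-acyclic tournament,
choose the $x_i$ so that $u\prec v$ implies $x_u>x_v$. For each $w<n$ we
can then choose $y_w$ so that $x_w-y_w$ lies below every $x_u$ with $u>w$
and $u\to w$, and above every $x_v$ with $v>w$ and $w\to v$. Hence the
arrangement has $H_{2n-1}$ regions.

Our argument has relatives in the theory of $0$-$1$ fillings. For $i<j$,
write $1$ in row $i$ and column $j$ if $i\to j$, and $0$ otherwise.
Alt-acyclic tournaments then become lonesum fillings of a
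staircase~\cite{Benyi-Nagy}, or acyclic orientations of a Ferrers graph,
and the idle vertices below $n$ become the zero rows.
Postnikov~\cite{Postnikov} used the chromatic polynomial to show that the
number of acyclic orientations of a Ferrers graph satisfies a recurrence
that removes a corner cell; see also~\cite[Section~1]{Josuat}.
Proposition~\ref{prop:rec} is a bijective counterpart of that recurrence
which keeps track of zero rows, the corner being the edge between $k-1$
and $k$. The antichain of Lemma~\ref{lem:code} plays the role of the
pivot column and its copies in the bijection of
Josuat-Verg\`es~\cite[Section~3]{Josuat}, where it is also observed that
erasing a copy of a column preserves the zero rows. What we add is the
choice of the smallest idle vertex as the statistic, and the observation
that one such step already gives Seidel's rule, so that no translation to
another model is necessary.

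\end{document}
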